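# A short proof of the second-order law for the maximum of a permutation characteristic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu determined, to within $o(\log\log n)$, the logarithmic maximum of the characteristic polynomial of a random permutation with exactly $k\asymp\log n$ cycles. We give a much shorter proof of the full theorem. The main device is to compare the phases of the cycles with uniform phases at a precision that depends on the scale. All rational relations between two angles are then handled by one union bound.

## 1. Introduction

Let $\mathbb P_{n,k}$ be the uniform law on permutations of $n$ letters with exactly $k$ cycles. It is also any Ewens law conditioned on having $k$ cycles. For a permutation with matrix $P_n$ and cycle lengths $j_1,\dots,j_k$, put
$$M_n=\log\max_{|z|=1}|\det(I-zP_n)|=\log\max_{|z|=1}\prod_{i\le k}|1-z^{j_i}|.$$
Write $\mathbb T=\mathbb R/\mathbb Z$, $e(x)=e^{2\pi ix}$ and
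$$\lambda(s)=\log\int_{\mathbb T}|1-e(x)|^s\,dx=\log\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}.$$
On $(0,\infty)$ the function $s\lambda'(s)-\lambda(s)$ increases from $0$ to $\infty$. Let $s_\kappa$ be the point where it equals $1/\kappa$. With $\gamma$ the random-wall persistence exponent of Section 2, set
$$m_{n,k}=\inf_{s>0}\frac{\log n+k\lambda(s)}s,\qquad \beta_\kappa=\frac1{\kappa s_\kappa\sqrt{\lambda''(s_\kappa)}},\qquad c(\kappa)=\frac{2\gamma(\beta_\kappa)+1/2}{s_\kappa}.$$
The infimum is attained at $s_{k/\log n}$.

**Theorem** (Lu [5, Theorem 1.1]). *For every compact interval $\mathcal K\subset(0,\infty)$ and every $\varepsilon>0$,*
$$\sup_{k:\ k/\log n\in\mathcal K}\mathbb P_{n,k}\Big(\big|M_n-m_{n,k}+c(k/\log n)\log\log n\big|>\varepsilon\log\log n\Big)\longrightarrow0 .$$

**Previous work.** Cook and Zeitouni [3] found the first-order term for a uniform permutation. Mallein and Miłoś constructed $\gamma$ in [6], and obtained the analogous correction for branching random walks in a random environment in [7]. Cook and Gu [2] proved a second-order law for a field with continuous Poisson frequencies, uniform phases and a smooth kernel, and conjectured one for uniform permutations. Lu's theorem implies their conjecture. To my knowledge, [5] contains its only previous proof.

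**What is new.** The contribution here is the proof, which differs from that of [5] in three ways.

1. *The arithmetic of pairs is a union bound.* We use high precision for most cycles, and low precision for the $(\log\log n)^6$ cycles at each end. In the middle, the barrier pays for the exceptional pairs of angles. At the ends they cost only a factor $(\log n)^{o(1)}$. This replaces the near-diagonal comparison, the half-tilt gap, the padding lemma and the preliminary localization theorem of [5], the last of which had its own second-moment argument.
2. *Exact conditioning is removed by deleting one cycle.* An elementary density bound replaces the contour integrals and coefficient asymptotics.
3. *Cycle lengths are written as mixtures of geometric variables.* The mixing parameters are exactly the random environment, so no transfer to block counts is needed. Two ballot estimates with piecewise constant barriers suffice.

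Beyond textbook facts, we use only the two published theorems in Section 2. The proof in [5] also relies on them. No result of [5] is assumed.

**Borrowed ideas.** The barrier method and the cutting of an excursion into two ends and a middle follow [7]. From [5] I take the use of Bernstein's inequality and of auxiliary noise, the dichotomy in Lemma 3, the bound (E4), the route to uniformity through coupling and convexity, and the halving argument in Lemma 5. Discarding the first scales in a second-moment argument is standard; see for example [1]. The geometric mixture goes back to Kendall [4]; see also Tavaré [8].

## 2. Tools and conventions

**Theorem A** (Mallein–Miłoś [6, Theorem 1.1]). *Let $B,W$ be independent standard Brownian motions. There is a convex function $\gamma:\mathbb R\to\mathbb R$ such that, for every $\beta$ and $0\le x<y\le\infty$, almost surely as $\tau\to\infty$,*
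$$\mathbb P\Big(\beta W_t-B_t\le1\text{ for all }t\le\tau,\ \ \frac{B_\tau-\beta W_\tau}{\sqrt\tau}\in(x,y)\ \Big|\ W\Big)=\tau^{-\gamma(\beta)+o(1)}.$$

We need two remarks on this theorem.

* The convergence is locally uniform in $\beta$. Indeed, the constraints define a convex set of pairs $(B,\beta)$ and Wiener measure is log-concave, so the probability is log-concave in $\beta$. Convex functions that converge to $\gamma$ on the rationals converge locally uniformly.
* The endpoint condition may be dropped if $o(1)$ is understood in probability. By the FKG inequality, dropping the condition $B_\tau>\beta W_\tau$ multiplies the probability by at most $1/\mathbb P(B_\tau>\beta W_\tau\mid W)$, which is tight for bounded $\beta$. In particular, $\gamma$ is the exponent used in [5].

**Theorem B** (Sakhanenko; see [9, Theorem 1]). *Let $\xi_1,\dots,\xi_v$ be i.i.d. and centred, with variance $\sigma^2$ and $\mathbb E|\xi_1|^3e^{|\xi_1|/\Lambda}\le\Lambda\sigma^2$. They can be coupled with a standard Brownian motion $B$ so that, for an absolute $c>0$,*
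$$\mathbb E\exp\Big(\frac c\Lambda\max_{j\le v}|\xi_1+\dots+\xi_j-\sigma B_j|\Big)\le1+\frac{\sigma\sqrt v}\Lambda .$$

For a polynomial $F$ of degree at most $d$, Bernstein's inequality $\|F'\|_\infty\le d\|F\|_\infty$ on the unit circle gives
$$|F(e(t))|\ge\tfrac12\|F\|_\infty\quad\text{on an arc of }\mathbb T\text{ of length }\frac1{2\pi d}.\tag{1}$$

By compactness, it suffices to prove the Theorem along any sequence with $n\to\infty$ and $\kappa:=k/\log n\to\kappa_0\in(0,\infty)$. Fix such a sequence, take $n$ large, and write
$$L=\log n,\quad \ell=\log L,\quad N=k-1,\quad s=s_\kappa,\quad \gamma_0=\gamma(\beta_{\kappa_0}),\quad\alpha=2\gamma_0+\tfrac12 .$$
Since $\gamma$ is continuous, our goal is
$$sM_n-k\lambda(s)-L=-\alpha\ell+o_P(\ell).\tag{2}$$
Positive constants $C,c$ depend only on $\kappa_0$, and "w.h.p." means with probability tending to one. We write $\|x\|$ for the distance to $\mathbb Z$ and $|A|$ for Lebesgue measure.

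## 3. Reduction to independent geometric lengths

Let $\mu$ be the law on the positive integers given by
$$\mu(j)=\frac{(1-1/n)^j}{jL}=\frac1L\int_0^Le^{-x}(1-e^{-x})^{j-1}\,dx.\tag{3}$$
Its mean is at most $n/L$.

**Lemma 1.** *Under $\mathbb P_{n,k}$, delete a longest cycle, of length $j_*$, and list the other $N$ lengths in random order. This list lies in any set $\mathcal E$ with probability at most $C\mu^{\otimes N}(\mathcal E)^{1/2}$. The deletion changes $M_n$ by $O_P(1)$.*

*Proof.* For a list $(j_1,\dots,j_N)$ put $\Sigma=\sum j_i$, $j_*=n-\Sigma$ and $X=(n/j_*)\mathbf 1\{j_*\ge\max j_i\}$. By Cauchy's formula for the number of permutations of a given cycle type, the probability of the list is proportional to $X/(g\prod j_i)$. Here $g$ is the multiplicity of $j_*$ among all $k$ lengths. Its density relative to $\mu^{\otimes N}$ is therefore proportional to
$$f=g^{-1}(1-1/n)^{-\Sigma}X,\qquad\text{and}\qquad \mathbf 1\{\Sigma<n/2\}\le f\le eX .$$

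Now work under $\mu^{\otimes N}$. By Markov's inequality, all lengths are at most $n/(8\kappa)$ with probability at least $(1-8\kappa/L)^N\ge c$. Given this event, $\Sigma$ has mean at most $n/4$. Hence $\mathbb Ef\ge\mathbb P(\Sigma<n/2)\ge c/2$.

If $X>x\ge2$, then all $j_i\le n/x$ and $\Sigma>n/2$. Since
$$\mathbb E\Big(\sum_i j_i\mathbf 1\{j_i\le y\}\Big)^2\le\frac{Ny^2}L+\Big(\frac{Ny}L\Big)^2\le Cy^2,$$
we get $\mathbb P(X>x)\le C/x^2$. The first claim follows from
$$\mathbb E[X;\mathcal E]\le\int_0^\infty\min\{\mathbb P(\mathcal E),C/x^2\}\,dx\le C\,\mathbb P(\mathcal E)^{1/2}.$$
In particular $n/j_*$ is tight under $\mathbb P_{n,k}$.

Apply (1), with $d=n$, to $F=\prod_{i\le N}(1-z^{j_i})$. The arc contains a point with $\|j_*t\|\ge j_*/(4\pi n)$. So the ratio $\|(1-z^{j_*})F\|_\infty/\|F\|_\infty$ lies between $cj_*/n$ and $2$. ∎

**The model.** Let $T_1<\dots<T_N$ be the order statistics of $N$ uniform points in $[0,L]$, and let $T_0=0$. Given $T$, let $J_1,\dots,J_N$ be independent geometric variables:
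$$\mathbb P(J_i=j\mid T)=p_i(1-p_i)^{j-1}\quad(j\ge1),\qquad p_i=e^{-T_i}.$$
By (3), the $J_i$ listed in random order have law $\mu^{\otimes N}$.

Define a bounded probability density $w$ on $\mathbb T$, and partial sums for phases $\theta\in\mathbb T^N$, by
$$w(x)=e^{-\lambda(s)}|1-e(x)|^s,\qquad S_{i,j}(\theta)=\sum_{i<h\le j}\log w(\theta_h)-(T_j-T_i).$$
Write $Jt=(J_it)_i$. Since $L-T_N=O_P(1)$, Lemma 1 reduces (2) to
$$\max_{t\in\mathbb T}S_{0,N}(Jt)=-\alpha\ell+o_P(\ell).\tag{4}$$

**The environment.** We may write $T_i=L\Gamma_i/\Gamma_k$, where the $\Gamma_i$ are partial sums of i.i.d. standard exponentials. Kolmogorov's inequality and the strong law of large numbers give the following.

* **(E1)** $\max_j|T_j-j/\kappa|=O_P(\sqrt N)$.
* **(E2)** $T_j-T_i=(1+o_P(1))(j-i)/\kappa$ for deterministic $i,j$ with $j-i\to\infty$.
* **(E3)** $\sum_ie^{\rho i-T_i}=O_P(1)$ for each fixed $\rho<1/\kappa_0$.

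The $k$ spacings of $[0,L]$ are i.i.d. exponentials of rate $\kappa$, conditioned to have sum $L=k/\kappa$. Let $g_j$ be the density of a sum of $j$ such exponentials. Any $v$ given spacings have density at most $\sup g_{k-v}/g_k(L)$ relative to their unconditioned law. Stirling's formula then gives:

* **(E4)** Any $v\le N/2$ given gaps $T_i-T_{i-1}$ have density at most $C$ relative to i.i.d. exponentials of rate $\kappa$.

## 4. The phase of one cycle

Let $J$ be geometric with parameter $p$. With $z=e(x)$ we have $\mathbb Ee(Jx)=pz/(1-(1-p)z)$. This Möbius map sends the unit circle to the circle with diameter $[-p/(2-p),1]$. Also $|1-(1-p)z|\ge|1-z|/2\ge2\|x\|$. Thus
$$|\mathbb Ee(Jx)|\le\frac p{2\|x\|},\qquad \mathbb E\cos(2\pi Jx)\ge-p.\tag{5}$$

A *$\delta$-noise* is a random variable with density $\delta^{-1}(1-|x|/\delta)_+$, independent of everything else.

**Lemma 2.** *Let $d\in\{1,2\}$ and $0<\delta\le1/2$, and let $\zeta$ be a vector of $d$ independent $\delta$-noises. There is a set $\mathcal R^d\subset\mathbb T^d$ with $|\mathcal R^d|\le Cp\,\delta^{-11}$ such that, for $\mathbf t\notin\mathcal R^d$, the density of $J\mathbf t+\zeta$ on $\mathbb T^d$ lies between $1-\delta$ and $1+\delta$.*

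*Proof.* Put $R=\lceil\delta^{-4}\rceil$. Let $\mathcal R^d$ be the set where $\|\mathbf h\cdot\mathbf t\|<p\delta^{-3}$ for some nonzero $\mathbf h\in\mathbb Z^d$ with $|\mathbf h|_\infty\le R$. Its measure is at most $(2R+1)^2\cdot2p\delta^{-3}$.

A $\delta$-noise has Fourier coefficients $(\sin(\pi\delta h)/\pi\delta h)^2$. They sum to $1/\delta$, and those with $|h|>R$ sum to at most $2/(\pi^2\delta^2R)$. In the Fourier series of the density of $J\mathbf t+\zeta$, the terms with $|\mathbf h|_\infty>R$ therefore contribute at most $4/(\pi^2\delta^3R)\le\delta/2$. By (5), the other nonconstant terms contribute at most $\delta^{-2}\cdot\delta^3/2$. ∎

We call points of $\mathcal R^d$ *resonant*. Away from the zero of $w$ the noise is harmless: since $|(\log w)'(x)|\le s/\|x\|$,
$$\|x\|\ge\sqrt\delta,\quad\|x-y\|\le\delta\le\tfrac14\quad\Longrightarrow\quad|\log w(x)-\log w(y)|\le C\sqrt\delta.\tag{6}$$

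The upper bound also needs an estimate valid at resonant angles.

**Lemma 3.** *There is a fixed $\rho\in[0,1/\kappa_0)$ such that $\mathbb Ew(Jt)\le e^\rho(1+p)$ for all $t$ and $p$.*

*Proof.* Suppose $s\le2$. The binomial series for $(1-\cos2\pi x)^{s/2}$ shows that $w(x)=1-\sum_{h\ge1}a_h\cos2\pi hx$ with $a_h\ge0$. As $w(0)=0$, we have $\sum a_h=1$. So (5) gives $\mathbb Ew(Jt)\le1+p$.

Suppose $s>2$. Then $w(x)\le2^{s-1}e^{-\lambda(s)}(1-\cos2\pi x)$, and the last factor has mean at most $1+p$ at $x=Jt$. Let $y$ have density proportional to $\cos^sy$ on $(-\pi/2,\pi/2)$. Convexity of $\tan$ on $[0,\pi/2)$ and an integration by parts give
$$\log2-\lambda'(s)=\mathbb E[-\log\cos y]\le\tfrac12\mathbb E[y\tan y]=\frac1{2s}.$$
Since $\lambda(s)=s\lambda'(s)-1/\kappa$, we obtain $(s-1)\log2-\lambda(s)\le1/\kappa+\frac12-\log2$. This suffices because $\log2>\frac12$. ∎

## 5. Two ballot estimates

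Let $Q$ be the law under which the phases $\theta_i$ are i.i.d. with density $w$. The environment is frozen, so $Q$-probabilities are functions of $T$.

Under $Q$, the variables $Y_i=\log w(\theta_i)-1/\kappa$ are centred, by the definition of $s$. Their variance $\sigma^2=s^2\lambda''(s)$ tends to some $\sigma_0^2>0$. Also $\mathbb E_Qe^{|Y_i|}\le C$, because $w$ is bounded and $\mathbb E_Q[1/w]=1$. The increments of $S$ are
$$Y_i-(T_i-T_{i-1}-1/\kappa).$$
The *forward walk from $i$* is $j\mapsto S_{i,i+j}$. The *backward walk from $i$* is $j\mapsto-S_{i-j,i}$.

**Lemma 4.** *Let $(R_j)_{j\le v}$ be the forward or backward walk from a deterministic index. Assume $v\to\infty$, $v\le N/2$, $u/\log v\to\infty$ and $u/\sqrt v\to0$. For fixed $H\ge1$, let $\mathcal A(v,u,H)$ be the event that*
$$\max_jR_j\le u,\qquad -R_v/\sqrt v\in[H,H+1],\qquad\|\theta_i\|\ge e^{-u}\text{ for all $v$ phases used}.$$
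*Then $Q(\max_jR_j\le u)$ and $Q(\mathcal A(v,u,H))$ both equal $(v/u^2)^{-\gamma_0+o_P(1)}$.*

*Proof.* By (E4) we may take the gaps to be i.i.d. exponentials. Apply Theorem B separately to the phases and to the gaps, and note that $\sigma\beta_\kappa=1/\kappa$. We get independent Brownian motions, $B$ coupled to the phases and $W$ to the gaps, with
$$\sup_{t\le v}\big|R_{\lfloor t\rfloor}-\sigma(\beta_\kappa W_t-B_t)\big|\le u/2$$
unless one of the two couplings fails. Each fails with probability at most $Cve^{-cu}$, allowing for Brownian oscillation between integer times. The condition $\|\theta_i\|\ge e^{-u}$ removes $Q$-probability at most $Cve^{-u}$. These errors are smaller than every power of $v$.

Up to these errors, both probabilities are at most the probability, given $W$, that $\sigma(\beta_\kappa W-B)\le3u/2$ on $[0,v]$. Both are at least the probability, given $W$, that
$$\sigma(\beta_\kappa W-B)\le u/2\text{ on }[0,v]\quad\text{and}\quad\sigma_0(B_v-\beta_\kappa W_v)/\sqrt v\in(H+\tfrac13,H+\tfrac23).$$
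Brownian scaling turns each barrier into $1$ and the horizon into a number of order $v/u^2$. Theorem A and the two remarks after it finish the proof. ∎

Fix $\varepsilon\in(0,1)$ and put
$$m=\lfloor\varepsilon\ell\rfloor,\qquad r=\lceil\ell^6\rceil,\qquad a=m+r,\qquad b=N-r.$$
Call $(m,a]$ and $(b,N]$ the *edges*, and $(a,b]$ the *bulk*. Let $u_i=\sqrt\ell$ on the edges and $u_i=\ell^2$ in the bulk.

Let $\mathcal B$ be the following event, which involves only bulk phases:
$$\mathcal B=\{S_{a,j}\le\ell^8\text{ for }a\le j\le b,\ \ S_{a,b}\ge-\ell^8\}.$$
Let $G$ be the compact set of $(\theta_i)_{m<i\le N}$ such that
$$\|\theta_i\|\ge e^{-u_i}\text{ for all }i,\qquad S_{m,N}\ge-\alpha\ell,\qquad S_{m,j}\le\begin{cases}\sqrt\ell,&m<j\le a,\\-\ell^3/2,&a<j\le b,\\-\alpha\ell+2\sqrt\ell,&b<j\le N.\end{cases}$$

**Lemma 5.** *$Q(\mathcal B)\le L^{-\alpha+o_P(1)}$ and $Q(G)\ge L^{-\alpha+o_P(1)}$.*

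*Proof.* Put $q=\lfloor N/4\rfloor$, $a'=a+q$, $b'=b-q$ and $Y_{i,j}=\sum_{i<h\le j}Y_h$. Note that $b'-a'\sim N/2$. If $j-i\ge N/5$ and $I$ is an interval of length at least $\sqrt\ell$, the Berry–Esseen theorem gives
$$Q(Y_{i,j}\in I)\le\frac{C|I|}{\sqrt N},\qquad\text{and}\qquad Q(Y_{i,j}\in I)\ge\frac{c_A|I|}{\sqrt N}\ \text{ if }I\subset[-A\sqrt q,A\sqrt q]\tag{7}$$
for any fixed $A$.

*The bound for $\mathcal B$.* On $\mathcal B$, the forward walk from $a$ and the backward walk from $b$ stay below $2\ell^8$ for $q$ steps. These two events are independent, and each has probability $L^{-\gamma_0+o_P(1)}$ by Lemma 4. Given those steps, $Y_{a',b'}$ must lie in an interval of length $2\ell^8$. By (7), this has probability at most $L^{-1/2+o(1)}$.

*The bound for $G$.* By (E1), it suffices to work on the event $\max_j|T_j-j/\kappa|\le K\sqrt q$ for an arbitrary fixed $K$. There $|S_{i,j}-Y_{i,j}|\le2K\sqrt q$. Let $H>2K+1$ be a constant to be chosen. Impose four independent events:

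* $\mathcal A(r,\sqrt\ell,1)$ for the forward walk from $m$ and for the backward walk from $N$;
* $\mathcal A(q,\ell^2,H)$ for the forward walk from $a$ and for the backward walk from $b$.

By Lemma 4 their joint probability is $L^{-2\gamma_0+o_P(1)}$. Fix phases outside $(a',b']$ that satisfy them. Then $x=S_{m,a'}$ and $y=-S_{b',N}$ both lie in $[-(H+2)\sqrt q,-H\sqrt q]$.

Let $\mathcal I$ be the event $S_{m,N}\in[-\alpha\ell,-\alpha\ell+\sqrt\ell]$. Since $S_{m,N}=x+S_{a',b'}-y$, (7) with $A=2K+3$ shows that $\mathcal I$ has conditional probability at least $c_A\sqrt{\ell/N}$. The constant does not depend on $H$. On $\mathcal I$, the barrier in $G$ is respected for $j\le a'$ and for $j\ge b'$, because $\sqrt r\ge\ell^3$ and $S_{m,j}=S_{m,N}-S_{j,N}$.

Suppose $\mathcal I$ holds but $S_{m,j}>-\ell^3/2$ for some $j\in(a',b')$. We have $S_{m,j}=x+S_{a',j}$ and $S_{m,j}\le y-S_{j,b'}$. So both $Y_{a',j}$ and $-Y_{j,b'}$ exceed $(H-2K-1)\sqrt q$. Use the first fact if $j$ is in the first half of $(a',b']$, and the second otherwise. Apply Kolmogorov's inequality to that half, and the upper bound in (7) to the other, independent, half. The probability of this failure is at most
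$$C(H-2K-1)^{-2}\sqrt{\ell/N}.$$
Choose $H$ to make this less than $\frac12c_A\sqrt{\ell/N}$. Finally, requiring $\|\theta_i\|\ge e^{-\ell^2}$ on $(a',b']$ removes probability at most $CNe^{-\ell^2}$. So $G$ has conditional probability at least $\frac14c_A\sqrt{\ell/N}$. ∎

## 6. The lower bound in (4)

For $i>m$ let $\delta_i=e^{-2u_i}$, and let $\mathcal R_i^d$ be the resonant sets of Lemma 2 for $p_i$ and $\delta_i$. Then
$$\sum_{i>m}\sqrt{\delta_i}\to0,\qquad|\mathcal R_i^d|\le Ce^{22u_i-T_i}.\tag{8}$$
In this section $\mathbb E'$ and $\mathbb P'$ are conditional on $T$ and $J_1,\dots,J_m$.

**The set of angles.** By (8) and (E2),
$$\sum_{i>m}|\mathcal R_i^1|\le Cre^{22\sqrt\ell-T_m}+CNe^{22\ell^2-T_a}=o_P(1).$$
Also $\int|\log w(J_it)|\,dt=\int|\log w|\le C$ for every $i$. By Markov's inequality and (E2), w.h.p. the set
$$D=\Big\{t\notin\bigcup_{i>m}\mathcal R^1_i:\ S_{0,m}(Jt)\ge-C_1m\Big\}$$
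has measure at least $1/2$, where $C_1$ depends only on $\kappa_0$.

**The first moment.** For $i>m$ let $\zeta_i$ be a $\delta_i$-noise. Averaging over the noises only, define
$$Z(t)=\mathbb P_\zeta\big((J_it+\zeta_i)_{i>m}\in G\big),\qquad Z=\int_DZ(t)\,dt.$$
If $Z(t)>0$, then $S_{m,N}(Jt)\ge-\alpha\ell-1$ by (6) and (8). Hence
$$Z>0\quad\Longrightarrow\quad\max_tS_{0,N}(Jt)\ge-(\alpha+C_1\varepsilon)\ell-1.\tag{9}$$
By Lemma 2 with $d=1$, we have $\mathbb E'Z=(1+o(1))|D||G|$.

**The second moment.** Let $G_j$ be the projection of $G$ onto the coordinates $i>j$. Thus $G_m=G$, and we set $|G_N|=1$.

For $t,t'\in D$, let $j$ be the last index with $(t,t')\in\mathcal R_j^2$, or $j=m$ if there is none. Put $\theta_i=J_it+\zeta_i$ and $\theta_i'=J_it'+\zeta_i'$, with independent noises. Apply Lemma 2 with $d=1$ for $i\le j$ and with $d=2$ for $i>j$. It shows that $\big((\theta_i)_{i>m},(\theta'_i)_{i>j}\big)$ has density at most $\prod(1+\delta_i)=1+o(1)$. Therefore
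$$\mathbb E'Z(t)Z(t')=\mathbb P'(\theta\in G,\ \theta'\in G)\le(1+o(1))|G||G_j|.$$
Integrating over $D^2$ and using $|D|\ge1/2$ gives
$$\frac{\mathbb E'Z^2}{(\mathbb E'Z)^2}\le(1+o(1))\Big(1+4\sum_{j>m}|\mathcal R_j^2|\frac{|G_j|}{|G|}\Big).\tag{10}$$

**The sum in (10).** By the definition of $Q$,
$$|G_j|=e^{T_j-T_N}\,\mathbb E_Q\big[e^{-S_{j,N}};G_j\big].$$
On $G$ we have $S_{m,N}\le-\alpha\ell+2\sqrt\ell$, so Lemma 5 gives
$$|G|\ge e^{T_m-T_N}L^{o_P(1)}.$$
On $G$ we also have $-S_{j,N}=S_{m,j}-S_{m,N}\le S_{m,j}+\alpha\ell$. The barrier therefore gives
$$e^{T_N-T_j}|G_j|\le\begin{cases}e^{\sqrt\ell}L^\alpha\,Q(G_j),&m<j\le a,\\ L^\alpha e^{-\ell^3/2},&a<j\le b,\\ e^{2\sqrt\ell},&b<j\le N.\end{cases}$$

It remains to bound $Q(G_j)$ for $j\le a$. On $G$, each edge phase has $|\log w(\theta_i)|\le C\sqrt\ell$. By (E2), w.h.p. $|S_{m,a}|$ and $|S_{b,N}|$ are at most $\ell^7$ throughout $G$, and hence $G\subset\mathcal B$. Since $\mathcal B$ involves only bulk phases, $Q(G_j)\le Q(\mathcal B)\le L^{-\alpha+o_P(1)}$ for all $j\le a$.

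Combining these bounds with (8), the sum in (10) is at most
$$e^{-T_m}L^{o_P(1)}\Big(2re^{24\sqrt\ell}+NL^\alpha e^{22\ell^2-\ell^3/2}\Big)=L^{-\varepsilon/\kappa_0+o_P(1)}.$$
Thus $\mathbb P'(Z>0)\ge(\mathbb E'Z)^2/\mathbb E'Z^2\to1$ in probability. As $\varepsilon$ is arbitrary, (9) proves the lower bound in (4).

## 7. The upper bound in (4)

Now take $\delta_i=e^{-\sqrt i}$ for $1\le i\le N$, with the corresponding sets $\mathcal R_i^1$ and noisy phases $\theta_i=J_it+\zeta_i$. Let $\nu(t)$ be the last index $i$ with $t\in\mathcal R_i^1$, or $0$ if there is none. Write $\mathbb E_T$ for expectation given $T$, and put
$$\Pi_j(t)=\prod_{i\le j}w(J_it)=e^{S_{0,j}(Jt)+T_j},\qquad d_j=\sum_{i\le j}J_i.$$
Up to a constant factor, $\Pi_j^{1/s}$ is the modulus of a polynomial of degree $d_j$.

**Step 1: moments.** The density $w$ is Hölder continuous, uniformly in $n$. So Lemma 2 gives $\mathbb E_Tw(J_it)\le1+C\delta_i^c$ for $i>\nu(t)$. Consequently
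$$\mathbb E_T\prod_{i\in I}w(J_it)\le C\quad\text{for every set $I$ of indices larger than }\nu(t).\tag{11}$$
Using Lemma 3 for the other indices, we get $\mathbb E_T\Pi_j(t)\le C\exp(\rho\nu(t)+\sum_ip_i)$ for every $j$. Fix $\rho'\in(\rho,1/\kappa_0)$. By (E3), $\sum_ip_i=O_P(1)$ and
$$\int e^{\rho'\nu(t)}\,dt\le1+C\sum_ie^{\rho'i+11\sqrt i-T_i}=O_P(1).$$
Since $a\ge\ell^6$, it follows that
$$\max_j\int\mathbb E_T\Pi_j=O_P(1),\qquad\int_{\{\nu>a\}}\mathbb E_T\Pi_N=O_P\big(e^{-(\rho'-\rho)\ell^6}\big).\tag{12}$$

**Step 2: the barrier.** By (1), $\max_t\Pi_j\le Cd_j\int\Pi_j$. Also $d_je^{-T_j}\le\sum_{i\le N}p_iJ_i$, which has mean $N$. By (12), $\sum_j\int\Pi_j=O_P(N)$. Hence $\max_{j,t}e^{S_{0,j}(Jt)}=O_P(N^2)$, and w.h.p.
$$S_{0,j}(Jt)\le3\ell\quad\text{for all $j$ and }t.\tag{13}$$

**Step 3: high points below the barrier.** Let
$$\mathcal H=\{t:\ S_{0,j}(Jt)\le3\ell\text{ for all }j,\ \ S_{0,N}(Jt)\ge-\alpha\ell\}.$$
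Fix $t$ with $\nu(t)\le a$. Given $T$, the factor $\Pi_a(t)$ is independent of the lengths and noises with index above $a$. We split $\mathbb E_T[\Pi_N(t);\,t\in\mathcal H]$ into three cases.

1. Suppose $S_{0,a}(Jt)<-\ell^7$. Then $\Pi_a(t)\le e^{T_a-\ell^7}$, so by (11) this case contributes at most $Ce^{T_a-\ell^7}$.

2. Suppose $\|\theta_i\|<\sqrt{\delta_i}$ for some $i>a$. For each $i$ this has probability at most $C\sqrt{\delta_i}\le Ce^{-\ell^3/2}$. Bound the $i$th factor by $\sup w$ and use (11) for the other indices above $a$. The contribution is at most $CNe^{-\ell^3/2}\,\mathbb E_T\Pi_a(t)$.

3. Otherwise, $t\in\mathcal H$ and the bound $S_{b,N}\le Cr$ give
$$S_{a,j}(Jt)\le3\ell+\ell^7\quad(a\le j\le b),\qquad S_{a,b}(Jt)\ge-\alpha\ell-3\ell-Cr.$$
By (6), $\sum_{i>a}|\log w(\theta_i)-\log w(J_it)|=o(1)$. So $\theta\in\mathcal B$ and $\Pi_N(t)\le2\Pi_a(t)\prod_{i>a}w(\theta_i)$. By Lemma 2, $(\theta_i)_{i>a}$ has density at most $2$. The contribution is at most $4Q(\mathcal B)\,\mathbb E_T\Pi_a(t)$.

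Integrate over $t$, using (12), (E2) and Lemma 5. Markov's inequality, conditionally on $T$, then gives
$$\int_{\mathcal H}\Pi_N\le L^{-\alpha+o_P(1)}.\tag{14}$$

**Step 4: conclusion.** Suppose that (13) holds and $\max_tS_{0,N}(Jt)\ge-(\alpha-\varepsilon)\ell$. On the arc given by (1), $S_{0,N}(Jt)$ is within $s\log2$ of its maximum. That arc therefore lies in $\mathcal H$, and
$$\int_{\mathcal H}\Pi_N\ge c\,L^{-\alpha+\varepsilon}\,e^{T_N}/d_N.$$
We have $d_Ne^{-T_N}=O_P(1)$, because $\mathbb Ed_N\le\kappa n$ and $L-T_N=O_P(1)$. By (14), the last display has probability tending to zero.

This proves the upper bound in (4). Together with Section 6, it proves (4), hence (2) and the Theorem. ∎

## References

1. L.-P. Arguin, D. Belius and A. J. Harper, *Maxima of a randomized Riemann zeta function, and branching random walks*, Ann. Appl. Probab. 27 (2017); arXiv:1506.00629.
2. N. Cook and H. Gu, preprint (2026), as described in [5, Section 1]. See also H. Gu, *On Large Values of Non-Gaussian Logarithmically Correlated Fields*, dissertation, Duke University, 2025.
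3. N. Cook and O. Zeitouni, *Maximum of the characteristic polynomial for a random permutation matrix*, Comm. Pure Appl. Math. 73 (2020); arXiv:1806.07549.
4. D. G. Kendall, *On some modes of population growth leading to R. A. Fisher's logarithmic series distribution*, Biometrika 35 (1948).
5. Z. Lu, *Spectral extremes under exact cycle conditioning*, arXiv:2609.13331, version dated November 30, 2026.
6. B. Mallein and P. Miłoś, *Brownian motion and random walk above quenched random wall*, Ann. Inst. H. Poincaré Probab. Statist. 54 (2018); arXiv:1507.08578.
7. B. Mallein and P. Miłoś, *Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment*, Stochastic Process. Appl. 129 (2019); arXiv:1507.08835.
8. S. Tavaré, *The birth process with immigration, and the genealogical structure of large populations*, J. Math. Biol. 25 (1987).
9. A. Yu. Zaitsev, *Estimates for the strong approximation in multidimensional central limit theorem*, Proc. ICM 2002, Vol. III; arXiv:math/0304373.
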